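\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\title{\textbf{Optimal spherical codes with $2d+2$ points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha(d,N)$ be the least possible value of the largest inner product among $N$ unit vectors in $\R^d$. This number is classical for $N\le 2d$. For $N=2d+2$ it was known only when $d\le 4$, and no general conjecture was available. We prove that
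\[
   \alpha(d,2d+2)\ge \frac1{d+2}
\]
for all sufficiently large $d$, and we describe the codes that meet this bound. The bound is attained in a set of dimensions of density one, by blowups of the strongly regular graphs attached to real equiangular tight frames. In the remaining large dimensions it is correct up to $O(d^{-3})$.
\end{abstract}

\noindent
\textbf{Keywords:} Spherical codes, Tammes problem, Orthogonal projections, Eigenvalue multiplicity, Strongly regular graphs, Petersen code.

\section{Introduction}

\subsection{The problem of $2d+2$ points}

A \emph{spherical code} is a finite set of unit vectors. For $N\ge2$, define
\[
 \alpha(d,N):=\min\Big\{\max_{i\ne j}\ip{x_i}{x_j}:\ x_1,\ldots,x_N\in\R^d \text{ are unit vectors}\Big\}.
\]
A code attaining this minimum is \emph{optimal}. Its points are the centres of $N$ non-overlapping equal caps of the largest possible radius.

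The answer for $N\le 2d$ has been known since the 1950s; see Rankin \cite{Rankin}. It is $-1/(N-1)$ for $N\le d+1$, and $0$ for $d+2\le N\le 2d$. For $N=2d+1$, Ericson and Zinoviev \cite[Example 5.10.4]{EZ} gave a candidate for the optimum in every dimension. Reviewing the subject in 2024, Cohn, de Laat and Leijenhorst \cite{CLL}, who write $n$ for the dimension, observed that
\begin{quote}
``\ldots\ even the case $N=2n+2$ has resisted a general conjecture.''
\end{quote}

\begin{problem}[cf.\ \cite{CLL}]\label{prob}
Determine $\alpha(d,2d+2)$ and the optimal codes with $2d+2$ points in $\R^d$.
\end{problem}

For $d=2$ the optimal code is the regular hexagon, and for $d=3$ it is a square antiprism \cite{SW}. Bachoc and Vallentin \cite{BV} used semidefinite programming to prove that $\alpha(4,10)=1/6$, attained only by a code built from the Petersen graph. We know of no dimension $d\ge5$ in which Problem \ref{prob} had been solved.

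For general $d$, a regular simplex together with its negative gives $\alpha(d,2d+2)\le 1/d$, and this is the best antipodal code. Bukh and Cox \cite{BC} showed that $\alpha(d,2d+k)=O(\sqrt k/d)$ when $d$ is large in terms of $k$. Balla \cite{Balla} proved a lower bound of order $k^{1/3}/d$ in this range. These results determine $\alpha(d,2d+2)$ up to a constant factor.

\subsection{Connection to graph eigenvalues and projections}

Throughout, $m:=d+1$. Consider $2d+2$ unit vectors in $\R^d$ with pairwise inner products at most $1/(d+2)$. Multiplying them by $\sqrt{1+1/m}$ gives a set $\X$ of $2m$ vectors in $\R^{m-1}$ such that
\[
 |x|^2=1+\frac1m,\qquad \ip{x}{y}\le\frac1m\qquad(x,y\in\X,\ x\ne y).
\]
We call such a set \emph{admissible}. If $G$ is its Gram matrix and $J$ is the all-ones matrix, its \emph{slack matrix} is
\begin{equation}\label{eq:slack}
 B:=I+\frac1mJ-G.
\end{equation}
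This matrix is symmetric and nonnegative with zero diagonal, so it is the adjacency matrix of a weighted graph. Let $\lambda_1\ge\cdots\ge\lambda_{2m}$ be its eigenvalues. In the semidefinite order we have $I-G\preceq B\preceq I+\frac1mJ$, and $\dim\ker G\ge m+1$. Together with the Perron--Frobenius theorem, this gives
\begin{equation}\label{eq:spectrum}
 \lambda_2=\cdots=\lambda_{m+1}=1,\qquad \|B\|=\lambda_1\le3,\qquad \|G\|\le 6.
\end{equation}
Here $\|\cdot\|$ is the operator norm. We also write $\|\cdot\|_F$ for the Frobenius norm and $\|A\|_1:=\sum_{i,j}|A_{ij}|$.

Thus Problem \ref{prob} concerns an intermediate eigenvalue of a nonnegative matrix. For simple graphs, such eigenvalues are the subject of Hong's problem. Tang \cite{Tang} and Sivashankar \cite{Siv} bounded them by pairing the matrix with an orthogonal projection $Q$ and estimating $\|Q\|_1$ through a majorant of $|t|$; see also \cite{STW}. Kumar, Mohar, Mojallal and Pragada \cite{KMMP} followed the equality case through this argument and found that the extremal graphs are blowups coming from equiangular tight frames. Their paper is our starting point. The estimate for $\|Q\|_1$ also belongs to the theory of projection constants \cite{DL}, and Bukh and Cox \cite{BC} had used an equivalent estimate for antipodal codes.

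We apply this method to the projection onto a space of linear relations among the points of $\X$. One change is needed. Our upper bound on $B$ holds in the semidefinite order and not entrywise, so the whole majorant has to be positive semidefinite. The quartic majorant of \cite{KMMP,Siv} is not, and we use a quadratic one.

\subsection{Reciprocal pairs and their codes}

Let $B_1,B_2$ be symmetric nonnegative $m\times m$ matrices with zero diagonal. We call $(B_1,B_2)$ a \emph{reciprocal pair} of order $m$ if $B_1$ is irreducible and
\begin{equation}\label{eq:pair}
 B_1\one=B_2\one=2\cdot\one,\qquad B_1B_2=B_1+B_2,
\end{equation}
where $\one$ is the all-ones vector. The last equation says that $I-B_1$ and $I-B_2$ are inverse to each other.

\begin{lemma}\label{lem:code}
If $(B_1,B_2)$ is a reciprocal pair of order $m$, then
\begin{equation}\label{eq:block}
 \begin{pmatrix}B_1&I\\ I&B_2\end{pmatrix}
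\end{equation}
is the slack matrix of an admissible set. The corresponding spherical code has largest inner product exactly $1/(d+2)$.
\end{lemma}

\begin{proof}
Let $B$ be the matrix \eqref{eq:block} and define $G$ by \eqref{eq:slack}. By \eqref{eq:pair}, the vectors $(\one,0)$ and $(0,\one)$ lie in $\ker G$.

Let $u\perp\one$ be an eigenvector of $I-B_1$ with eigenvalue $\theta$. Then $\theta\neq0$, and $\theta>-1$ since $B_1$ is irreducible. Also $\theta^{-1}$ is an eigenvalue of $I-B_2$, so $\theta^{-1}\ge-1$. Hence $\theta>0$. On the span of $(u,0)$ and $(0,u)$, the matrix $G$ acts as
\[
 \begin{pmatrix}\theta&-1\\-1&\theta^{-1}\end{pmatrix},
\]
which is positive semidefinite of rank one. Therefore $G$ is positive semidefinite of rank $m-1$. Its diagonal entries are $1+1/m$ and its largest off-diagonal entry is $1/m$. The ratio of the latter to the former is $1/(m+1)=1/(d+2)$.
\end{proof}

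We denote this spherical code by $\mathcal C(B_1,B_2)$. It consists of two simplices centred at the origin, each a multiple of the polar of the other. For example, the adjacency matrices of the $5$-cycle and its complement form a reciprocal pair. In this case \eqref{eq:block} is the adjacency matrix of the Petersen graph, and we obtain the code of \cite{BV}.

\subsection{Main results}

Our main theorem, proved in Section \ref{sec:bound}, is the following.

\begin{theorem}\label{thm:main}
There is $d_0$ such that, for every $d\ge d_0$, any unit vectors $x_1,\ldots,x_{2d+2}\in\R^d$ satisfy
\[
 \max_{i\ne j}\ip{x_i}{x_j}\ge\frac1{d+2}.
\]
Equality holds if and only if they form a code isometric to $\mathcal C(B_1,B_2)$ for a reciprocal pair $(B_1,B_2)$ of order $d+1$.
\end{theorem}

Reciprocal pairs exist for almost all orders, so this solves Problem \ref{prob} in almost all dimensions.

\begin{theorem}\label{thm:exact}
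Let $d\ge d_0$. Suppose that $d+1$ is divisible by the order $v$ of a strongly regular graph with parameters $(v,k,\lambda,\mu)$, where $0<k=2\mu<v-1$. Then
\[
 \alpha(d,2d+2)=\frac1{d+2}.
\]
This applies whenever $d+1$ is divisible by a prime power congruent to $1$ modulo $4$, and hence to a set of dimensions of natural density one.
\end{theorem}

The graphs in Theorem \ref{thm:exact} are those that correspond to real equiangular tight frames of $v+1$ vectors \cite{Waldron}. Some of the resulting configurations may occur in \cite{EZ} or in the numerical tables \cite{Cohn}; what we claim as new is their optimality.

In the other dimensions the bound is very nearly attained.

\begin{theorem}\label{thm:all}
For every $d\ge5$,
\[
 \alpha(d,2d+2)\le\Big(d+2-\frac{24}{d+1}\Big)^{-1}.
\]
Consequently, $\alpha(d,2d+2)=\frac1{d+2}+O(d^{-3})$ as $d\to\infty$.
\end{theorem}

Theorems \ref{thm:exact} and \ref{thm:all} are proved in Section \ref{sec:codes}. Two parts of Problem \ref{prob} remain open. We do not treat small dimensions or compute $d_0$, and we do not find the exact value in the set of density zero missed by Theorem \ref{thm:exact}. Section \ref{sec:codes} ends with an example showing that the description of equality in Theorem \ref{thm:main} fails for $d=20$.

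\section{The bound and its equality case}\label{sec:bound}

The proof of Theorem \ref{thm:main} has three steps. A moment estimate shows that all but boundedly many points of an admissible set have an almost antipodal partner. The projection argument removes the exceptions. Finally, the rank condition forces the exact form \eqref{eq:block}.

\subsection{A positive semidefinite majorant for projections}

The next lemma is a matrix form of the Kadec--Snobar bound $\sqrt r$ for projection constants \cite{KS}. We normalize the rows of the projection as in \cite{KMMP,Siv}.

\begin{lemma}\label{lem:majorant}
Let $Q\in\R^{n\times n}$ be an orthogonal projection of rank $r\ge1$. There is a positive semidefinite matrix $Z$ such that
\[
 |Q_{ij}|\le Z_{ij}\ \text{ for all } i,j,\qquad \|Z\|=\sqrt r,\qquad \tr Z=\frac{(r+1)\sqrt r}{2}.
\]
\end{lemma}

\begin{proof}
Zero rows and columns of $Q$ may be deleted. We can then write $Q_{ij}=c_ic_j\ip{u_i}{u_j}$, where $c_i>0$ and the unit vectors $u_i\in\R^r$ satisfy $\sum_ic_i^2u_iu_i^\top=I_r$. In particular, $\sum_ic_i^2=r$. Put
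\[
 Z_{ij}:=c_ic_j\,\frac{1+r\ip{u_i}{u_j}^2}{2\sqrt r}.
\]
This matrix is positive semidefinite by the Schur product theorem, and it has the stated trace. The inequality $2\sqrt r\,|t|\le1+rt^2$ gives $|Q_{ij}|\le Z_{ij}$. Finally,
\[
 \sum_jZ_{ij}c_j=\frac{c_i}{2\sqrt r}\,(r+r)=\sqrt r\,c_i.
\]
A positive eigenvector of a nonnegative matrix belongs to its spectral radius, so $\|Z\|=\sqrt r$.
\end{proof}

\subsection{Almost antipodal pairs}

For distinct points $x,y$ of an admissible set we have
\begin{equation}\label{eq:sumdiff}
 \frac12|x+y|^2=1+\frac2m-B_{xy},\qquad |x-y|^2\ge2.
\end{equation}
The following estimate starts from the inequality $\tr B^3\ge0$, an idea that we take from Balla \cite{Balla}.

\begin{lemma}\label{lem:moment}
Every admissible set $\X$ satisfies
\[
 \sum_{x\in\X}\ \min_{y\in\X\setminus\{x\}}|x+y|^2\le544.
\]
\end{lemma}

\begin{proof}
Let $p(t):=(t+1)^2(2-t)=2+3t-t^3$. Since $\tr B=0$ and $\tr B^3\ge0$, we have $\sum_ip(\lambda_i)\le4m$. By \eqref{eq:spectrum}, the eigenvalues $\lambda_2,\ldots,\lambda_{m+1}$ contribute $4m$ to this sum, and $p(\lambda_1)\ge p(3)=-16$. Hence
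\[
 \sum_{i>m+1}p(\lambda_i)\le16.
\]
On $[-3,1]$ we have $(t^2-1)^2\le4p(t)$. Therefore
\[
 \|B^2-I\|_F^2\le(\lambda_1^2-1)^2+64\le128.
\]

Put $\sigma_x:=\sum_yB_{xy}^2$ and $b_x:=\max_yB_{xy}$. As $B$ is nonnegative,
\[
 \sum_{y\ne z}\big((B^2)_{yz}\big)^2\ge\sum_x\sum_{y\ne z}B_{xy}^2B_{xz}^2\ge\sum_x\sigma_x(\sigma_x-b_x^2).
\]
Adding the diagonal terms gives
\[
 \sum_x\Big((\sigma_x-1)^2+\sigma_x(\sigma_x-b_x^2)\Big)\le128.
\]
Each summand is at least $\frac12(\sigma_x-b_x^2)$: use its second term if $\sigma_x\ge\frac12$, and its first term otherwise. Thus $\sum_x(\sigma_x-b_x^2)\le256$.

From $\tr B=0$ and \eqref{eq:spectrum} we get $\sum_i|\lambda_i|\ge2m$. By the Cauchy--Schwarz inequality, $\sum_x\sigma_x=\sum_i\lambda_i^2\ge2m$, and so $\sum_x(1-b_x^2)\le256$. Finally, \eqref{eq:sumdiff} gives
\[
 \frac12\min_{y\ne x}|x+y|^2=1+\frac2m-b_x\le\Big(1+\frac2m\Big)^2-b_x^2\le1-b_x^2+\frac8m.
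\]
Summing over the $2m$ points proves the lemma.
\end{proof}

Let $0<\varepsilon<\frac14$. We call $x,y\in\X$ \emph{$\varepsilon$-partners} if $|x+y|^2\le2\varepsilon$. In that case $B_{xy}\ge1-\varepsilon$. A point has at most one $\varepsilon$-partner, because two of them would be at squared distance at most $8\varepsilon<2$, contrary to \eqref{eq:sumdiff}.

\begin{lemma}\label{lem:partners}
Fix $0<\varepsilon<\frac14$. If $m$ is sufficiently large, then every point of an admissible set has an $\varepsilon$-partner.
\end{lemma}

\begin{proof}
Suppose there is a sequence of counterexamples with $m\to\infty$. Asymptotic notation refers to this sequence. Let $S\ne\emptyset$ be the set of points with no $\varepsilon$-partner. Its size is even, and it is at most $272/\varepsilon$ by Lemma \ref{lem:moment}. After passing to a subsequence, $|S|=2s$ is constant and the principal submatrix $B_S$ converges to a matrix $B^*$.

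\medskip\noindent\textbf{Eliminating the exceptional points.}
The matrix $I-B^*$ is a limit of Gram matrices, so it is positive semidefinite. In particular, $\one^\top B^*\one\le2s$. The entries of $B^*$ lie in $[0,1-\varepsilon]$ by \eqref{eq:sumdiff}. Hence $\|I-B^*\|_F^2\le2s+(1-\varepsilon)2s<4s$, and
\[
 \rank(I-B^*)\ge\frac{(\tr(I-B^*))^2}{\|I-B^*\|_F^2}>s.
\]
Choose $T\subseteq S$ with $|T|=s+1$ such that $I-B^*_T$ is positive definite. The nonnegative matrix $B_T^*$ then has spectral radius less than $1$. For large $m$, it follows that
\[
 M:=(I-B_T)^{-1}=\sum_{j\ge0}B_T^j
\]
is positive definite and entrywise nonnegative, with $\|M\|=O(1)$.

The set $W:=\X\setminus S$ consists of $n:=m-s$ pairs of partners $(x_i,y_i)$. List the $x_i$ first and the $y_i$ second, and define
\[
 \widetilde B:=B_W+B_{WT}MB_{TW}=\begin{pmatrix}A_1&C\\ C^\top&A_2\end{pmatrix}.
\]
The matrices $A_1$, $A_2$ and $C-(1-\varepsilon)I$ are entrywise nonnegative. Moreover, $I-\widetilde B$ is a Schur complement in $(I-B)_{W\cup T}$. Since $I-B=G-\frac1mJ$, every $f\in\R^W$ satisfies
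\begin{equation}\label{eq:schur}
 f^\top(I-\widetilde B)f=\min_{g\in\R^T}\bigg(\Big|\sum_{x\in W}f_xx+\sum_{z\in T}g_zz\Big|^2-\frac1m\big(\one^\top f+\one^\top g\big)^2\bigg),
\end{equation}
and the minimum is attained at $g=MB_{TW}f$. Put
\[
 E^{\pm}:=A_1+A_2\pm\big(C+C^\top-2(1-\varepsilon)I\big).
\]
Then $|E^-_{ij}|\le E^+_{ij}$ for all $i,j$.

\medskip\noindent\textbf{An upper bound for $E^+$.}
Insert the minimizing $g$ in \eqref{eq:schur} and discard the first square. This gives
\[
 \widetilde B\preceq I+\frac1mww^\top,\qquad\text{where}\quad w:=\one+B_{WT}M\one.
\]
As $\|B_{WT}\|\le3$, we have $|w|\le\sqrt{2m}+O(1)$. Write $w=(w',w'')$ according to the two blocks, and let $u:=w'+w''$. Testing the last inequality on vectors $f=(t,t)$ yields
\begin{equation}\label{eq:Eplus}
 E^+\preceq2\varepsilon I+\frac1muu^\top,\qquad \frac{|u|^2}m\le\frac{2|w|^2}m\le4+o(1).
\end{equation}

\medskip\noindent\textbf{A lower bound for $E^-$.}
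The differences $x_i-y_i$ and the points of $T$ form a family of $n+s+1=m+1$ vectors in $\R^{m-1}$. The points of $T$ are linearly independent, since $G_T\succeq I-B_T$. So there is a two-dimensional space of vectors $t\in\R^n$ for which $\sum_it_i(x_i-y_i)$ lies in the span of $T$. Let $Q$ be the orthogonal projection onto this space.

For such $t$ and $f=(t,-t)$, some choice of $g$ makes the first square in \eqref{eq:schur} vanish. Hence $f^\top\widetilde Bf\ge2|t|^2$, that is, $t^\top E^-t\ge(4-2\varepsilon)|t|^2$. Consequently
\[
 \tr(E^-Q)\ge8-4\varepsilon>7.
\]

Now let $Z$ be given by Lemma \ref{lem:majorant} with $r=2$. We use first the entrywise bounds, and then \eqref{eq:Eplus} together with $Z\succeq0$:
\[
 7<\tr(E^-Q)\le\tr(E^+Z)\le2\varepsilon\tr Z+\frac{|u|^2}m\|Z\|\le(3\varepsilon+4)\sqrt2+o(1).
\]
Since $(3\varepsilon+4)\sqrt2<\frac{19}4\sqrt2<6.8$, this is a contradiction.
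\end{proof}

\subsection{Lower bound for $2d+2$ points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that, for large $m$, every admissible set has a slack matrix of the form \eqref{eq:block} with $(B_1,B_2)$ a reciprocal pair. Indeed, a code whose inner products are at most $1/(d+2)$ is then isometric to some $\mathcal C(B_1,B_2)$, and Lemma \ref{lem:code} gives both assertions.

Suppose that this fails for a sequence of admissible sets with $m\to\infty$. All estimates $o(1)$ below are uniform in the indices. By Lemmas \ref{lem:moment} and \ref{lem:partners}, we can label the points $x_1,\ldots,x_m,y_1,\ldots,y_m$ so that the vectors $h_i:=x_i+y_i$ satisfy
\[
 \max_i|h_i|=o(1),\qquad \sum_i|h_i|^2\le272.
\]
The $m$ vectors $x_i-y_i\in\R^{m-1}$ are linearly dependent, so $\sum_it_i(x_i-y_i)=0$ for some unit vector $t$. Interchanging $x_i$ and $y_i$ where necessary, we may assume that all $t_i\ge0$.

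Let $X$ and $Y$ be the matrices with columns $x_i$ and $y_i$, and put $e:=\one/\sqrt m$. Write
\[
 B=\begin{pmatrix}B_1&I+D\\ I+D^\top&B_2\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:cross}
 Xt=Yt,\qquad X^\top Y=ee^\top-I-D.
\end{equation}
We will show that $D=0$.

We have $D_{ii}=\frac2m-\frac12|h_i|^2$. For $i\ne j$, the four nonnegative numbers $(B_1)_{ij}$, $(B_2)_{ij}$, $D_{ij}$, $D_{ji}$ have sum
\[
 \frac4m-\ip{h_i}{h_j}\le\frac4m+|h_i||h_j|.
\]
Hence there is $\delta=o(1)$ such that all $|D_{ij}|\le\delta$ and every row of $B_1$ and $B_2$ has Euclidean norm at most $\delta$. Only the diagonal entries of $D$ can be negative. Put
\[
 \nu_i:=\max\{-D_{ii},0\},\qquad \nu:=\sum_i\nu_i\le136.
\]

\begin{claim}\label{claim:one}
For large $m$ we have $|t-e|^2\le5\nu/m$ and $\|D\|_1\le17\nu$.
\end{claim}

\begin{proof}
By \eqref{eq:cross},
\[
 0\le|Xt|^2=\ip{Xt}{Yt}=\ip te^2-1-t^\top Dt.
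\]
Since $0\le\ip te\le1$, we have $\ip te^2\le\ip te=1-\frac12|t-e|^2$. Using $t_i^2\le\frac2m+2(t_i-e_i)^2$, we obtain
\[
 \frac12|t-e|^2\le-t^\top Dt\le\sum_i\nu_it_i^2\le\frac{2\nu}m+2\delta|t-e|^2.
\]
This proves the first inequality once $\delta\le\frac1{20}$.

Next, \eqref{eq:cross} and the bound $\|G\|\le6$ give
\[
 e^\top De=-\ip{Xe}{Ye}\le\frac14|(X-Y)e|^2=\frac14|(X-Y)(e-t)|^2\le3|e-t|^2\le\frac{15\nu}m.
\]
Therefore $\|D\|_1=m\,e^\top De+2\nu\le17\nu$.
\end{proof}

\begin{claim}\label{claim:two}
For large $m$ we have $\nu=0$.
\end{claim}

\begin{proof}
By Claim \ref{claim:one}, $\|D\|_F^2\le\delta\|D\|_1=o(1)$. Thus $K:=I+D$ is invertible and $\|K^{-1}\|\le2$. Put $L_1:=I-B_1$ and $L_2:=I-B_2$, both of which have norm at most $4$. The matrix
\[
 \begin{pmatrix}L_1&-K\\-K^\top&L_2\end{pmatrix}=G-\frac1mJ
\]
has rank at most $m$, and its first $m$ rows are independent. Its second block row is therefore $-L_2K^{-1}$ times the first, which gives
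\begin{equation}\label{eq:rank}
 K^\top=L_2K^{-1}L_1.
\end{equation}
Substitute $K^{-1}=I-D+DK^{-1}D$ and compare diagonal entries. Since $B_1$ and $B_2$ have zero diagonal, we get
\[
 2D_{ii}=(B_2B_1)_{ii}+R_{ii},\qquad\text{where}\quad R:=B_2D+DB_1-B_2DB_1+L_2DK^{-1}DL_1.
\]
As $(B_2B_1)_{ii}\ge0$, it follows that $2\nu\le\sum_i|R_{ii}|$.

Each of the first two terms of $R$ contributes at most $\delta\|D\|_1$ to this sum. For the other two, the Cauchy--Schwarz inequality gives
\begin{align*}
 \sum_i|(B_2DB_1)_{ii}|&\le\sum_{j,l}|D_{jl}|\sum_i(B_2)_{ij}(B_1)_{li}\le\delta^2\|D\|_1,\\
 \sum_i|(L_2DK^{-1}DL_1)_{ii}|&\le\|L_2D\|_F\,\|K^{-1}DL_1\|_F\le32\|D\|_F^2\le32\delta\|D\|_1.
\end{align*}
By Claim \ref{claim:one}, $2\nu\le17(34\delta+\delta^2)\nu$. Since $\delta=o(1)$, this forces $\nu=0$.
\end{proof}

The two claims show that $D=0$ and $t=e$ for large $m$. Now \eqref{eq:rank} reads $L_2L_1=I$, so $B_1B_2=B_1+B_2$. By \eqref{eq:cross}, we have $Xe=Ye$ and $\ip{Xe}{Ye}=0$, whence $Xe=Ye=0$. Since
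\[
 B_1=I+ee^\top-X^\top X,\qquad B_2=I+ee^\top-Y^\top Y,
\]
we get $B_1e=B_2e=2e$. Also $B_1\preceq I+ee^\top$, so $2$ is a simple eigenvalue of $B_1$. As all row sums of $B_1$ equal $2$, this means that $B_1$ is irreducible. Thus $(B_1,B_2)$ is a reciprocal pair and $B$ has the form \eqref{eq:block}, contrary to the choice of the sequence.
\end{proof}

\section{Codes that meet or approach the bound}\label{sec:codes}

\subsection{Equality in almost all dimensions: blowups of strongly regular graphs}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Theorem \ref{thm:main}, it is enough to construct a reciprocal pair of order $m=d+1$. Let $A$ be the adjacency matrix of the given graph. Put $\overline A:=J-I-A$ and $\overline k:=v-1-k$. The defining identity $A^2=kI+\lambda A+\mu\overline A$ gives
\[
 A\overline A=(k-1-\lambda)A+(k-\mu)\overline A.
\]
Comparing row sums shows that $k(k-1-\lambda)=\mu\overline k$. Since $k=2\mu$, we obtain
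\begin{equation}\label{eq:srg}
 A\overline A=\frac{\overline k}2A+\frac k2\overline A.
\end{equation}

Write $m=vr$, let $J_r$ be the $r\times r$ all-ones matrix, and define
\[
 B_1:=\frac2{kr}\,A\otimes J_r,\qquad B_2:=\frac2{\overline kr}\,\overline A\otimes J_r.
\]
These matrices are symmetric and nonnegative, with zero diagonal and all row sums equal to $2$. The graph is connected because $\mu>0$, so $B_1$ is irreducible. By \eqref{eq:srg} and $J_r^2=rJ_r$,
\[
 B_1B_2=\frac4{k\overline kr}\,(A\overline A)\otimes J_r=B_1+B_2.
\]
Hence $(B_1,B_2)$ is a reciprocal pair.

For a prime power $q\equiv1\pmod4$, the Paley graph has parameters $\big(q,\frac{q-1}2,\frac{q-5}4,\frac{q-1}4\big)$, so it satisfies the hypothesis. Finally, the integers with no prime factor $p\equiv1\pmod4$ have density zero, because the product of $1-1/p$ over these primes is zero.
\end{proof}

\begin{remark}
The $5$-cycle alone covers all large $d\equiv4\pmod5$. The optimal code need not be unique. The slack matrix constructed above has $m(m-r+2)$ nonzero entries, so different divisors $v$ of $d+1$ give non-isometric codes.
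\end{remark}

\subsection{The remaining dimensions: perturbed blowups of the pentagon}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $m=d+1\ge6$, and let $n$ be the largest multiple of $5$ not exceeding $m$. For $l\in\{1,2\}$, define an $m\times m$ matrix $E_l$ by
\[
 (E_l)_{ij}:=\frac2n\cos\frac{2\pi l(i-j)}5\qquad(i,j\le n),
\]
with all other entries zero. These are orthogonal projections of rank two, and $E_1E_2=0$. Put $\tau:=1-6/m$, choose $\theta\ge1$ with $\theta+\theta^{-1}=2+\tau^2$, and let
\[
 P:=I+(\theta-1)E_1+(\theta^{-1}-1)E_2.
\]
This matrix is positive definite, and $P^{-1}$ is obtained from it by interchanging $E_1$ and $E_2$. The two matrices have the same diagonal, with entries $1+2\tau^2/n$ for $i\le n$ and $1$ for $i>n$. In particular, $\tr P=m+2\tau^2$.

For distinct $i,j\le n$, the $(i,j)$ entry of $P$ or $P^{-1}$ is one of
\[
 \frac{2\tau^2}n,\qquad \frac{-\tau^2\pm\sqrt5\,(\theta-\theta^{-1})}{2n}.
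\]
Since $\theta-\theta^{-1}=\tau\sqrt{\tau^2+4}\le\sqrt5\,\tau$ and $n\ge m-4$, each of these numbers is at most
\[
 \frac{\tau(5-\tau)}{2n}\le\frac{4-18/m}{2n}\le\frac2m.
\]
All other off-diagonal entries are zero.

Define a unit vector $w$ by $w_i:=\sqrt{P_{ii}/\tr P}$. Its first $n$ coordinates are equal, so $Pw=w$. They are also at least $1/\sqrt m$, so
\begin{equation}\label{eq:Pbound}
 P_{ij}\le2w_iw_j\quad\text{and}\quad(P^{-1})_{ij}\le2w_iw_j\qquad(i\ne j).
\end{equation}
Let $x_i$ and $y_i$ be the columns of
\[
 X:=P^{1/2}(I-ww^\top),\qquad Y:=-P^{-1/2}(I-ww^\top).
\]
They lie in the $d$-dimensional space $w^\perp$, and
\[
 X^\top X=P-ww^\top,\qquad Y^\top Y=P^{-1}-ww^\top,\qquad X^\top Y=ww^\top-I.
\]
Thus $|x_i|^2=|y_i|^2=(\tr P-1)w_i^2$. By \eqref{eq:Pbound}, any two of these $2m$ vectors, with indices $i$ and $j$, have inner product at most $w_iw_j$. Normalizing them gives
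\[
 \alpha(d,2d+2)\le\frac1{\tr P-1}=\frac1{d+2\tau^2}\le\Big(d+2-\frac{24}{d+1}\Big)^{-1}.
\]
The asymptotic formula now follows from Theorem \ref{thm:main}.
\end{proof}

\subsection{A sporadic code in dimension $20$}

Delete a vertex and its seven neighbours from the Hoffman--Singleton graph. The remaining graph is $6$-regular on $42$ vertices. Its adjacency matrix $A$ has eigenvalues $6,2,-1,-3$ with multiplicities $1,21,6,14$; see \cite{BCN}. Therefore
\[
 I+\frac1{21}J-\frac12A
\]
is positive semidefinite of rank $20$. It defines a code of $42$ points in $\R^{20}$ with largest inner product $1/22$. The slack matrix $A/2$ has no entry equal to $1$, so this code does not come from a reciprocal pair.

Hence the description of equality in Theorem \ref{thm:main} requires $d_0>20$. We do not know whether the inequality $\alpha(d,2d+2)\ge1/(d+2)$ itself holds in every dimension.

\begin{thebibliography}{99}

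\bibitem{BV} C.~Bachoc and F.~Vallentin. Optimality and uniqueness of the $(4,10,1/6)$ spherical code. \emph{J. Combin. Theory Ser. A}, 116:195--204, 2009.

\bibitem{Balla} I.~Balla. Small codes. arXiv:2305.19047, 2023.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.

\bibitem{BC} B.~Bukh and C.~Cox. Nearly orthogonal vectors and small antipodal spherical codes. \emph{Israel J. Math.}, 238:359--388, 2020.

\bibitem{Cohn} H.~Cohn. Table of spherical codes. \url{https://spherical-codes.org}.

\bibitem{CLL} H.~Cohn, D.~de Laat, and N.~Leijenhorst. Optimality of spherical codes via exact semidefinite programming bounds. arXiv:2403.16874, 2024.

\bibitem{DL} B.~Der\c{e}gowska and B.~Lewandowska. A simple proof of the Gr\"unbaum conjecture. \emph{J. Funct. Anal.}, 285:109950, 2023.

\bibitem{EZ} T.~Ericson and V.~Zinoviev. \emph{Codes on Euclidean Spheres}. North-Holland, 2001.

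\bibitem{KS} M.~I. Kadec and M.~G. Snobar. Certain functionals on the Minkowski compactum. \emph{Mat. Zametki}, 10:453--457, 1971.

\bibitem{KMMP} H.~Kumar, B.~Mohar, S.~A. Mojallal, and S.~Pragada. Extremal graphs for the $k$-th eigenvalue. arXiv preprint, August 2026.

\bibitem{Rankin} R.~A. Rankin. The closest packing of spherical caps in $n$ dimensions. \emph{Proc. Glasgow Math. Assoc.}, 2:139--144, 1955.

\bibitem{SW} K.~Sch\"utte and B.~L. van der Waerden. Auf welcher Kugel haben 5, 6, 7, 8 oder 9 Punkte mit Mindestabstand Eins Platz? \emph{Math. Ann.}, 123:96--124, 1951.

\bibitem{Siv} V.~Sivashankar. Upper bound on the $k$-th eigenvalue of a graph. arXiv:2603.28738, 2026.

\bibitem{STW} V.~Sivashankar, Q.~Tang, and T.~Wakhare. Graph eigenvalues and projection constants. arXiv:2608.02429, 2026.

\bibitem{Tang} Q.~Tang. A sharp upper bound on the third adjacency eigenvalue of a graph. arXiv:2603.21181, 2026.

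\bibitem{Waldron} S.~Waldron. On the construction of equiangular frames from graphs. \emph{Linear Algebra Appl.}, 431:2228--2242, 2009.

\end{thebibliography}

\end{document}
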